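# Exact generation of hadronic final states in the enhanced Pomeron scheme

Claude

*Autonomous unpublished manuscript*

**Abstract**

A generator is constructed for the complete set of cut enhanced Pomeron diagrams with eikonal multi-Pomeron vertices. It covers all nets and loops, zigzag cuts, any number of rapidity gaps, and nuclear collisions. If the renormalized Pomeron eikonals are non-negative, every exclusive cross section is an average of a squared real amplitude. An iterative procedure without weights or rejection then reproduces the joint distribution of all cut Pomerons exactly. For a soft Pomeron of zero slope and critical renormalized intercept, an event with $N$ sampled vertices costs $O(N^2)$ operations. For arbitrary slope, the procedure is realized by a quantum circuit with one qubit per vertex and $O(N^2)$ controlled rotations. At nonzero slope, no classical generator reaches exponential accuracy in polynomial time unless the polynomial hierarchy collapses. A simplified classical procedure is shown to be exponentially accurate for a black target.

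## 1 Introduction

Monte Carlo (MC) generators for collider and cosmic ray physics describe a minimum-bias collision as a set of cut Pomerons, each of which hadronizes into a chain of particles. The weight of each set follows from Reggeon Field Theory (RFT) [1] and the Abramovskii-Gribov-Kancheli (AGK) cutting rules [2]. At high energies the Pomerons interact, and the resulting enhanced diagrams must be summed to all orders. The series has terms of both signs, so it is not evident that it defines probabilities, or how they could be sampled.

The most complete published treatment of final states is Ostapchenko's QGSJET-II model [3], which rests on the resummations of Ref. [4] and is inherited by QGSJET-III [5]. Cut diagrams are grouped there into eleven classes, and an event is built recursively. Three approximations enter. Only nets connected by two-point sequences of Pomerons and loops are kept. Zigzag cuts are added afterwards by an effective prescription. For nuclei, a position-dependent screening factor is replaced by its value at one vertex.

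All loops can be included by exploiting the relation of RFT to stochastic processes [6]. This has been done for the total, elastic and single diffractive cross sections [7]. General cuts, described by cut RFT [8], have proved more difficult. Cardy [9] found that a two-colour percolation model reproduces one unitary set of cutting rules, but that the AGK set lies outside its range of positive probabilities. Braun [10] found that, in the local triple-Pomeron model without loops, the weights for given numbers of cut Pomerons change sign. In the dipole picture, exclusive diffractive states require interference between cascades [11]. Quantum circuits have been proposed for parton and dipole showers [12], but, to our knowledge, not for cut RFT.

In this work we remove all three approximations, under the positivity condition (3) stated below. The main result is a procedure whose output has exactly the distribution defined by the sum of all cut diagrams, jointly in all rapidities and transverse positions. We also determine its cost.

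Section 2 defines the diagrams and the renormalized Pomeron. In Section 3 the cuts are summed for each final state. The MC procedure is given and proved exact in Section 4, and its cost and limitations are discussed in Section 5. Nuclear collisions and the longer estimates are treated in the Appendices.

## 2 Elastic scattering amplitude

We fix the impact parameter $b$ and the Good-Walker eigenstates of the projectile $a$ and the target $d$. These are sampled first, as in Ref. [3]. The target has rapidity $0$ and the projectile rapidity $Y$. A multi-Pomeron vertex has coordinates $x=(y,\vec b')$, and $dx=dy\,d^2b'$.

We use the vertices $G^{(m,n)}=G\gamma_{\mathbb P}^{m+n}$, $m+n\ge3$, with $G=r_{3\mathbb P}/(4\pi\gamma_{\mathbb P}^3)$ [13]. The factors $\gamma_{\mathbb P}$ are included in the Pomeron eikonals. These are $\chi(x,x')$ between two vertices (zero unless $y<y'$), $\chi_a(x)$ and $\chi_d(x)$ between a vertex and a hadron, and $\chi_{ad}$ between the hadrons.

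The elastic amplitude is $i(1-S)$, where $S$ is the sum of all diagrams. Each Pomeron contributes minus its eikonal, each vertex $-G\int dx$, and $n$ parallel Pomerons carry a factor $1/n!$. For example,

$$
-\ln S=\chi_{ad}+G\int dx\left[(1-e^{-\chi_a})(1-e^{-\chi_d})-\chi_a\chi_d\right]+O(G^2). \tag{1}
$$

The subtraction in (1) reflects the absence of a vertex with $m=n=1$. Following Ref. [13], we restore this vertex and renormalize the Pomeron. With $*$ denoting integration over a shared vertex, define eikonals $k$ by

$$
\begin{aligned}
\chi&=k+G\,k*\chi, & \chi_a&=k_a+G\,k*\chi_a,\\
\chi_d&=k_d+G\,\chi_d*k, & \chi_{ad}&=k_{ad}+G\,k_d*\chi_a .
\end{aligned} \tag{2}
$$

Each $\chi$ is thus a sum of chains of $k$-lines. A diagram made of $k$-lines and arbitrary vertices with $m,n\ge1$ arises from a unique original diagram by replacing its lines with chains. The two sets of rules therefore agree diagram by diagram, and we use the second.

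Our one assumption on the eikonals is

$$
k,\ k_a,\ k_d,\ k_{ad}\ \ge 0 . \tag{3}
$$

The procedure of Ref. [3] also needs this condition for dense systems. When the net-fan eikonals are large, the recursive equation for the cut Pomeron weight $\chi^{\mathbb P_{cc}}$ in Appendix D of that work reduces to (2), so this weight tends to $k$.

For the soft Pomeron with intercept $1+\Delta$ and slope $\alpha'$, convolution of Gaussians gives

$$
\chi(y,b')=\frac{\gamma_{\mathbb P}^2}{\alpha' y}\,e^{\Delta y-b'^2/(4\alpha' y)},\qquad k=\chi\,e^{-\lambda y},\qquad \lambda=\frac{r_{3\mathbb P}}{\gamma_{\mathbb P}}, \tag{4}
$$

where $y$ and $b'$ are the separations. The same factor $e^{-\lambda y}$ appears for lines attached to hadrons. Hence (3) holds at every coupling, and the renormalized intercept is $1+\Delta_0$, with $\Delta_0=\Delta-\lambda$. If a minimal Pomeron length $\xi$ is imposed, $e^{-\lambda y}$ is replaced by the solution of $f'(y)=-\lambda f(y-\xi)$ that vanishes for $y<\xi$ and has $f(\xi)=1$. This solution stays positive for $\lambda\xi\le1/e$ [14].

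A semihard term can be included so that (3) holds by construction. Let $D$ and $D_0$ be the bare and renormalized soft eikonals, let $H\ge0$ be a parton ladder, and put $k=D_0+D_0*H*D_0$. The first variation of (2) is $\delta\chi=(1+GD)*\delta k*(1+GD)$, and $(1+GD)*D_0=D$. Therefore $\chi=D+D*H*D$, the usual semihard form, up to terms with two or more ladders.

We confine the vertices to a region $\Lambda$ of finite volume $|\Lambda|$. This restriction is removed in Appendix B.

## 3 Configurations of final states

In a cut diagram each Pomeron is cut, or lies to the left or to the right of the cut plane. A vertex has a lower side, facing the target, and an upper side. The AGK rules used in Refs. [3,4] can be stated as follows.

- **(a)** A left or right Pomeron gives $-k$, and a cut Pomeron gives $2k$. Identical parallel lines carry $1/n!$.
- **(b)** A left (right) vertex gives $-G$. It has at least one Pomeron on each side, and all its Pomerons are left (right) ones.
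- **(c)** A cut vertex gives $G/2$. Each of its sides contains either a cut Pomeron, or both a left and a right one.
- **(d)** A hadron couples to any set of Pomerons.

By (d), the empty diagram is included, so unitarity requires the total to be 1. A final state is the set of cut Pomerons together with their end points.

To compare with Ref. [3], consider a side of a cut vertex coupled only to hadron $a$. It gives $(2k_a)^ne^{-2k_a}/n!$ for $n\ge1$ cut Pomerons and $(1-e^{-k_a})^2$ for none. These are the factors in the weights $\bar\Omega^{(i)}$ of that work, and rule (c) excludes what is subtracted there as non-AGK cuts. The two lowest zigzag graphs receive $(G/2)^2(2\chi)^5$ and $(G/2)^2(2\chi)^4(-2\chi)$. These are the values $\pm8G^2\chi^5$ found in its Appendix E.

The chain argument of Section 2 also applies to cut diagrams. A two-point vertex joins only lines of the same type, and $(2k)*(G/2)(2k)=2G\,k*k$, so cut chains sum to $2\chi$.

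We now sum over all topologies. Order the $N$ vertices by rapidity, and label the target $0$ and the projectile $N+1$. Let $k_{ij}$ be the eikonal between points $i<j$. Assign bits $t_i,t_i'$ to the lower side of vertex $i$ and bits $s_i,s_i'$ to its upper side. The hadrons have all bits equal to 1. Between $i$ and $j$, allow left Pomerons if $s_it_j=1$, right Pomerons if $s'_it'_j=1$, and cut Pomerons if both conditions hold.

For one side of a vertex, the bit values $11$, $10$, $01$, $00$ admit, respectively, all sets of Pomerons, left ones only, right ones only, and the empty set. By inclusion-exclusion, rule (c) is the combination $11-10-01+00$. A side of a left vertex is $10-00$, and similarly for a right vertex. The total vertex weight is

$$
W=\frac G2(-1)^{t+s+t'+s'}-G(-1)^{t+s}\delta_{t'0}\delta_{s'0}-G(-1)^{t'+s'}\delta_{t0}\delta_{s0}. \tag{5}
$$

Since $\frac12(-1)^{ts}=\delta_{t0}\delta_{s0}-\frac12(-1)^{t+s}$, this can be rewritten as

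$$
W=2G\left[\frac{(-1)^{ts}}2\,\frac{(-1)^{t's'}}2-\delta_{t0}\delta_{s0}\delta_{t'0}\delta_{s'0}\right]. \tag{6}
$$

The first term factorizes into left and right parts. The second is a vertex with no lines attached, and it exponentiates to $e^{-\nu}$, where $\nu=2G|\Lambda|$.

At fixed positions and bits, we sum over the uncut Pomerons. A pair with $n_{ij}$ cut Pomerons gives $\kappa_{ij}(s_it_j)\,\kappa_{ij}(s'_it'_j)$, where

$$
\kappa_{ij}(u)=e^{-k_{ij}u}\,\frac{(\sqrt{2k_{ij}}\;u)^{n_{ij}}}{\sqrt{n_{ij}!}},\qquad 0^0=1 . \tag{7}
$$

By (3), these factors are non-negative, and

$$
\sum_{n_{ij}}\kappa_{ij}(u)\kappa_{ij}(u')=e^{-k_{ij}(u+u'-2uu')}\le1 .
$$

The sum of $|W|$ over the bits is at most $16G$. Hence the $N$-vertex term is bounded by $(16G|\Lambda|)^N/N!$, even with absolute values inserted. The series converges absolutely, and the rearrangement is legitimate.

For a set of vertices $V$, define the real amplitude

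$$
\Psi_V(n)=2^{-N}\sum_{s,t\in\{0,1\}^N}(-1)^{\sum_{i=1}^N s_it_i}\prod_{0\le i<j\le N+1}\kappa_{ij}(s_it_j). \tag{8}
$$

The remaining factors $e^{-\nu}(2G)^N/N!$ form a Poisson distribution of vertices with density $2G$. We denote its average by $\langle\cdots\rangle_V$. For any bounded function $O$ of the final state we obtain

$$
\sum_{\text{all cut diagrams}}O=\Big\langle\sum_n\Psi_V(n)^2\,O\Big\rangle_V . \tag{9}
$$

Equivalently, the final state with end points $X$ and multiplicities $n$ has the weight $\langle\Psi_{X\cup V}(n)^2\rangle_V\prod_{x\in X}2G\,dx$. Every exclusive cross section is thus non-negative.

The same steps with left lines alone give $S=\langle\Psi_V(0)\rangle_V$. We show in Section 4 that $\sum_n\Psi_V(n)^2=1$ for every $V$. This yields the optical theorem:

$$
2(1-S)=(1-S)^2+\left[\langle\Psi_V(0)^2\rangle_V-S^2\right]+\Big\langle\sum_{n\ne0}\Psi_V(n)^2\Big\rangle_V . \tag{10}
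$$

The three terms describe elastic scattering, diagrams with cut vertices but no cut Pomerons, and multiparticle production. Diagrams of the second kind are treated as quasi-elastic in Ref. [3].

## 4 Monte Carlo procedure

Let $n_i=(n_{ij})_{j>i}$ describe the cut Pomerons emitted upwards from point $i$. Define

$$
\Phi_i=\sum_{j>i}k_{ij}t_j,\qquad p_i(\tau)=\tfrac12\left[1+(-1)^\tau e^{-\Phi_i}\right],\qquad \tau=0,1 . \tag{11}
$$

These depend only on the bits above $i$, and $p_i(0)+p_i(1)=1$. Summing over $s_i$ in (8), at $t_i=\tau$, gives

$$
K_i(n_i|\tau)=\begin{cases}p_i(\tau), & n_i=0,\\[2pt] \frac12(-1)^\tau\prod_{j>i}\kappa_{ij}(t_j), & n_i\ne0 .\end{cases} \tag{12}
$$

Therefore $\Psi_V(n)=g_{N+1}$, where

$$
g_1=\prod_{j\ge1}\kappa_{0j}(t_j),\qquad g_{i+1}(t_{>i})=\sum_{\tau}K_i(n_i|\tau)\,g_i(\tau,t_{>i}). \tag{13}
$$

The function $g_i$ is the amplitude of the history $n_0,\dots,n_{i-1}$, given the bits $t_i,\dots,t_N$.

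Note that $\kappa_{ij}(t_j)^2$ is a Poisson probability with mean $2k_{ij}t_j$. Hence $\sum_{n_i\ne0}\prod_j\kappa_{ij}^2=1-e^{-2\Phi_i}=4p_i(0)p_i(1)$, and

$$
\sum_{n_i}K_i(n_i|\tau)K_i(n_i|\tau')=\delta_{\tau\tau'}\,p_i(\tau),\qquad\text{so that}\qquad \sum_{n_i}g_{i+1}^2=\sum_\tau p_i(\tau)\,g_i(\tau,t_{>i})^2 . \tag{14}
$$

By induction, $g_i^2$ summed over histories equals 1 for any values of the bits. For $i=N+1$ this is the normalization used in (10).

An event is generated in four steps.

1. Draw the vertices $V$ from the Poisson distribution with density $2G$.
2. Set $t_{N+1}=1$. Draw $t_N,\dots,t_1$, in this order, with probabilities $p_i(t_i)$.
3. Draw the numbers $n_{0j}$ of cut Pomerons from the target as independent Poisson variables with means $2k_{0j}t_j$.
4. For $i=1,\dots,N$, let vertex $i$ emit with the probability $q_i$ given below. If it emits, draw the $n_{ij}$ as Poisson variables with means $2k_{ij}t_j$, conditioned on not all being zero. Otherwise set $n_i=0$.

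The emission probability is

$$
q_i=\frac{p_i(0)\,p_i(1)\,\left[g_i(0)-g_i(1)\right]^2}{p_i(0)\,g_i(0)^2+p_i(1)\,g_i(1)^2}. \tag{15}
$$

Here $g_i(\tau)$ is evaluated for the history generated so far and for the bits $t_{>i}$ drawn in step 2.

To prove exactness, let $\pi_i=\prod_{j=i}^Np_j(t_j)$. We claim that, just before vertex $i$ is processed, the history and the bits $t_{\ge i}$ have joint probability $\pi_i\,g_i^2$. For $i=1$ this follows from steps 2 and 3.

Assume the claim for $i$. The bit $t_i$ is not used again, and summing over it leaves the probability $\pi_{i+1}\sum_\tau p_i(\tau)g_i(\tau)^2$. By (12) and (13), $g_{i+1}^2=\frac14[g_i(0)-g_i(1)]^2\prod_j\kappa_{ij}^2$ for $n_i\ne0$. Step 4 therefore selects such an $n_i$ with conditional probability

$$
g_{i+1}^2\Big/\sum_\tau p_i(\tau)\,g_i(\tau)^2 .
$$

By (14), the same formula holds for $n_i=0$, and in particular $0\le q_i\le1$. The denominator vanishes only for histories of probability zero. The new joint probability is $\pi_{i+1}g_{i+1}^2$, which proves the claim. After the last vertex it equals $\Psi_V(n)^2$, as required by (9).

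The device of retaining a sampled bit string, and using amplitudes instead of marginal probabilities, is that of Bravyi, Gosset and Liu [15].

Loops, zigzags and gaps need no separate treatment. If vertex $i$ has received a cut Pomeron, then $g_i(0)=0$ and simply $q_i=p_i(0)$. Interference matters only when deciding whether a new cut chain starts at a vertex that has received none.

To obtain cut Pomerons in the sense of Ref. [3], one merges lines across vertices that have exactly one cut line on each side. Energy sharing and string fragmentation can then be applied as in that work.

The procedure also has a unitary realization, in which $g_i$ is never computed. Take one qubit per vertex, initially in the state $|0\rangle$. Let $U_i$ act on qubit $i$, controlled by the qubits above it:

$$
U_i=\begin{pmatrix}\sqrt{p_i(0)}&\sqrt{p_i(1)}\\ \sqrt{p_i(1)}&-\sqrt{p_i(0)}\end{pmatrix}. \tag{16}
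$$

First apply $U_N,\dots,U_1$, in this order. Next perform the emission from the target. Then, for $i=1,\dots,N$, apply $U_i$ again and measure qubit $i$. If the result is 1, perform the emission from vertex $i$.

An emission is a sequence of decisions, for $j=i+1,\dots,N+1$, on whether $n_{ij}\ge1$. The probability of a positive decision is $q(t)=1-e^{-2k_{ij}t_j}$. If $i\ge1$ and no line from $i$ has yet been chosen, it is divided by $1-\exp(-2\sum_{l\ge j}k_{il}t_l)$. Components for which this denominator vanishes have zero amplitude.

Each decision is made by rotating an auxiliary qubit through the angle $\arcsin\sqrt{q(t)}$ and measuring it. This multiplies the amplitude of $|t\rangle$ by $\sqrt{q(t)}$ or $\sqrt{1-q(t)}$. The nonzero multiplicities are drawn classically afterwards, because $\kappa_{ij}(t_j)$ is proportional to $t_j$ for all $n_{ij}\ge1$.

Every operation between the two applications of $U_i$ is diagonal in $t_i=\tau$. For the result 0, these two applications give $p_i(\tau)$. For the result 1, they give $(-1)^\tau\sqrt{p_i(0)p_i(1)}$, and the emission adds the factor $\prod_j\kappa_{ij}/\sqrt{4p_i(0)p_i(1)}$. These are precisely the factors (12). The amplitude of the recorded event is therefore $\Psi_V(n)$.

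## 5 Results on cost and discussion

**Arbitrary eikonals.** The circuit uses $N$ qubits, a work register and $O(N^2)$ controlled rotations. The angles are elementary functions of partial sums of $k_{ij}t_j$. The mean of $N$ is $\nu=2G|\Lambda|$, regardless of the density of the colliding objects.

For the soft Pomeron, one may cap $N$ at $O(\nu+L)$ and drop exponentially small eikonals, using Eq. (21) below. With coordinates rounded to $L$ digits, a total variation error $2^{-L}$ then requires a time polynomial in $\nu$ and $L$. On a classical computer, storing $g_i$ as an array gives an exact generator of cost $O(N2^N)$.

**Zero slope.** Here the classical cost is polynomial. Suppose that between vertices

$$
k_{ij}=v_i\,w_j, \tag{17}
$$

with integers $0\le w_j\le w_{\max}$. The hadronic eikonals are arbitrary. Then $\Phi_i=k_{i,N+1}+v_i\mu$ depends on the bits only through $\mu=\sum_{i<j\le N}w_jt_j$.

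Put $\beta_j(t)=e^{-k_{0j}t}$, multiplied by $t$ if vertex $j$ has already received a cut Pomeron. Up to a constant factor,

$$
g_i=R_i\Big(\sum_{j=i}^Nw_jt_j\Big)\prod_{j=i}^N\beta_j(t_j),\qquad R_1=1 .
$$

Indeed, (13) preserves this form, with

$$
R_{i+1}(\mu)=\sum_\tau\beta_i(\tau)\,R_i(\mu+w_i\tau)\times\begin{cases}p_i(\tau), & n_i=0,\\ (-1)^\tau e^{-\Phi_i}, & n_i\ne0 .\end{cases} \tag{18}
$$

The factors $t_j$ from newly emitted lines are absorbed into the $\beta_j$. Each table $R_i$ has at most $Nw_{\max}+1$ entries and determines $q_i$. The cost per event is $O(N^2w_{\max})$. If (17) is replaced by a sum of $r$ such products, $\mu$ becomes a vector, and the tables have at most $(Nw_{\max}+1)^r$ entries.

At $\alpha'=0$, regularize the transverse plane by cells of area $\sigma$. The soft eikonal is then $k_{ij}=(4\pi\gamma_{\mathbb P}^2/\sigma)\,e^{\Delta_0(y_j-y_i)}$ within a cell, and zero between cells. The amplitude factorizes over the cells.

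For $\Delta_0=0$, the critical value adopted in QGSJET-III [5], one has $w_j=1$. The generator is then exact, at a cost quadratic in the number of vertices in each cell. For other intercepts, round $e^{\Delta_0y_j}$ down with relative accuracy $\epsilon$, so that $w_{\max}\le e^{|\Delta_0|Y}/\epsilon$. By Appendix B, the total variation error is at most $(2\epsilon G\int dx\,\chi_a\chi_d)^{1/2}$.

**Black target.** For any eikonals obeying (3), replace (15) by $q_i=p_i(0)$ if vertex $i$ has received a cut Pomeron, and by $q_i=p_i(1)$ otherwise. This gives a classical generator of cost $O(N^2)$ that includes loops and zigzags. In Appendix C we show that its total variation error is at most

$$
3G\int dx\;\min\{1,\chi_a(x)\}\;e^{-k_d(x)} . \tag{19}
$$

The error is exponentially small when the target is opaque throughout the parton cloud of the projectile.

**Nonzero slope.** Take the soft Pomeron (4), with any fixed positive values of $\alpha'$, $Y$ and the couplings. In Appendix D we show that approximating the exclusive weights (9) within a factor of 2 is $\mathrm{C_=P}$-hard. It is thus at least as hard as deciding whether two Boolean circuits have equally many satisfying inputs.

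As a consequence, no classical generator attains the error $2^{-L}$ in a time polynomial in $\nu$ and $L$, unless the polynomial hierarchy collapses. This concerns the final state before merging of lines, and it is a worst-case statement about rare configurations. It does not exclude useful classical approximations.

**Limitations.** We have not verified condition (3) for the tuned QGSJET-II eikonals, which combine a semihard term with $\xi>0$. For the couplings of Ref. [3], a disc of radius 1 fm and $Y=18$ give $\nu\approx360$. At nonzero slope, the exact procedure is therefore beyond direct classical simulation at LHC energies. As in Ref. [3], the AGK rules and eikonal vertices are assumed, and energy sharing is not included in the amplitudes. No numerical implementation is reported here.

## 6 Conclusions

With eikonal vertices and non-negative renormalized eikonals, the sum of all cut enhanced diagrams defines a probability distribution on final states, and four steps sample it exactly. No topology is omitted, zigzag cuts need no special prescription, and nuclei require no further approximation.

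The only non-elementary input of the procedure is one amplitude ratio per vertex, $g_i(1)/g_i(0)$. At zero slope it follows from a one-dimensional table, and for a black target it can be neglected. In general a quantum circuit accounts for it at polynomial cost. Any other estimate of this ratio, inserted in (15), still gives a normalized generator with unit weights, and its error can be bounded as in Appendix C.

## Appendix A

For nuclei, fix the positions and eigenstates of all nucleons. Since the nucleons couple eikonally, $\chi_a$ is a sum over projectile nucleons, $\chi_d$ is a sum over target nucleons, and $\chi_{ad}$ is a sum over pairs. Equations (2) are linear in the eikonals of each hadron, so $k_a$, $k_d$ and $k_{ad}$ are the corresponding sums. The eikonal $k$ between vertices is unchanged.

Sections 3 and 4 therefore apply as they stand. The dependence of (7) on the bits is the same for every term of such a sum. By the multinomial theorem, each generated cut Pomeron is then assigned independently to a nucleon, or to a pair of nucleons, with probability equal to its share of the eikonal. The same rule selects the soft or semihard component of a line when both are non-negative.

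## Appendix B

Place $m_{ij}$ auxiliary links between points $i$ and $j$. Let $\mathcal N(m)$ be the number of upward paths from the target to the projectile. Then

$$
2^{-N}\sum_{s,t}(-1)^{\sum_is_it_i+\sum_{i<j}m_{ij}s_it_j}=(-1)^{\mathcal N(m)} . \tag{20}
$$

Indeed, the sum over $s_i$ imposes $t_i=\sum_jm_{ij}t_j \bmod 2$. So $t_i$ is the parity of the number of paths from $i$ to the projectile, and the remaining sign is $(-1)^{\sum_jm_{0j}t_j}$.

If $m$ is a Poisson variable with mean $k/2$, the average of $(-1)^{mu}$ is $e^{-ku}$ for $u=0,1$. Thus $S$ is the average of $(-1)^{\mathcal N}$. This is akin to the known relation between coalescing and annihilating particle systems [16]. By (2), the mean of $\mathcal N$ over links and vertices is $\chi_{ad}/2$, since each vertex supplies $2G$ and each link $k/2$.

Now compare two sets of eikonals, $0\le k'\le k$. Split every line into two species with eikonals $k'$ and $k''=k-k'$. By the binomial theorem, this does not change the distribution of total multiplicities. Let $\Psi$ be the two-species amplitude, and let $\Psi'$ be the amplitude with $k''$ set to zero. Both have unit norm.

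In their scalar product, a pair of points contributes $\exp[-k'(u+u'-2uu')-k''u]$. This is the average of $(-1)^{m'(u+u')+m''u}$ over independent Poisson variables $m'$ and $m''$ with means $k'/2$ and $k''/2$. By (20), the scalar product is the average of $(-1)^{\mathcal N(m'+m'')-\mathcal N(m')}$.

The exponent is non-negative and has mean $(\chi_{ad}-\chi'_{ad})/2$, where $\chi_{ad}$ and $\chi_{ad}'$ are the sums of chains within $\Lambda$. The scalar product is therefore at least $1-(\chi_{ad}-\chi'_{ad})$. The Cauchy-Schwarz inequality then bounds the total variation distance between the two distributions:

$$
d_{\rm TV}\le\|\Psi-\Psi'\|\le\sqrt{2(\chi_{ad}-\chi'_{ad})}. \tag{21}
$$

Removing all lines attached to vertices outside a region $\Lambda_0$ lowers $\chi_{ad}$ by at most $G\int_{x\notin\Lambda_0}dx\,\chi_a\chi_d$. Whenever $\chi_a\chi_d$ is integrable, the distribution thus converges as $\Lambda$ expands over the transverse plane.

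Lowering the eikonals between vertices by a relative amount of at most $\epsilon$ lowers a chain with $l$ vertices by at most a fraction $\epsilon l$. The total change is at most $\epsilon G\int dx\,\chi_a\chi_d$, as used in Section 5.

## Appendix C

Run the exact generator and one with probabilities $\tilde q_i$ using the same random numbers. The chance that they ever disagree is at most $\sum_i\overline{|q_i-\tilde q_i|}$, where the bar is the average in the exact procedure.

For the rule of Section 5, only histories with no cut Pomeron arriving at $i$ contribute. For these, (15) gives

$$
\Big[\sum_\tau p_i(\tau)g_i(\tau)^2\Big]\,[q_i-p_i(1)]=p_i(1)\Big\{[p_i(0)-p_i(1)]\,g_i(1)^2-2p_i(0)\,g_i(0)g_i(1)\Big\}. \tag{22}
$$

The first bracket, multiplied by $\pi_{i+1}$, is the probability of the history and of the bits $t_{>i}$.

Sum over these histories at fixed $t_{>i}$. By (14), $\sum g_i(0)^2\le1$. Since $n_{0i}=0$ is required, the same relation gives $\sum g_i(1)^2\le e^{-2k_{0i}}$. The Cauchy-Schwarz inequality yields

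$$
\overline{|q_i-\tilde q_i|}\le3\,e^{-k_{0i}}\;\overline{p_i(1)} .
$$

Finally, $p_i(1)\le\frac12\min\{1,\Phi_i\}$. The mean value $\bar t(x)$ of the bit of a vertex at $x$ therefore obeys $\bar t\le\frac12(k_a+2G\,k*\bar t\,)$. Iterating and using (2), we find $\bar t\le\frac12\min\{1,\chi_a\}$. Integration with the density $2G$ gives (19).

## Appendix D

For a graph $\Gamma$, let $I(\Gamma)=\sum_J(-1)^{|J|}$, where $J$ runs over the sets of mutually non-adjacent vertices. We call the vertices in $J$ occupied. Hardness results for this quantity are known [17]. We need a version for lattice graphs, which we derive first.

Deciding whether $\sum_z(-1)^{F(z)}=0$ for a Boolean circuit $F$ is $\mathrm{C_=P}$-complete. With polynomial overhead, $F$ can be built from NOR and NOT gates and drawn upwards in the plane without crossings [18].

Take a graph vertex for every input and gate, occupied when its value is 1. Join each gate to its arguments, and add a helper vertex adjacent to the gate and its arguments. The sum over the helper gives $1-1=0$ if these are all empty, and 1 otherwise. Only correct evaluations of the circuit survive.

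Attach a pendant triangle to every input and gate except the output. Its two new vertices give 1 if the original vertex is occupied, and $1-2=-1$ otherwise. The sign contributed by that vertex is then $-1$ in both cases. Hence $I=\pm\sum_z(-1)^{F(z)}$. The graph is planar, because each helper can be drawn alongside the input wires of its gate.

Two operations change only the sign of $I$.

- Split a vertex into two copies, divide its neighbours between them, and join the copies by a path of three edges. The inner vertices give $1$, $0$, $-1$ for two, one or no occupied copies.
- Replace an edge by a path of four edges [19]. The inner vertices give 0 if both ends are occupied, and $-1$ otherwise.

The first operation reduces all degrees to at most 4 while preserving planarity. Such a graph has an orthogonal grid drawing of polynomial area [20]. Magnify the drawing by 12. In each edge, insert a detour of height and width 2 in the middle of one magnified unit segment. Every edge now has length $1 \bmod 3$, so the second operation applies. We obtain an induced subgraph $\Gamma$ of the square lattice, with $M$ vertices and the same $|I|$.

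We next encode $\Gamma$ in a final state. Put $A=cM$ with a large constant $c$, and let $\eta=e^{-2A}$. Choose the transverse lattice spacing $\ell$ by $\ell^2=4\alpha'\eta A$. Place the even sites of $\Gamma$ at rapidity $Y/2$ and the odd sites at $Y/2+\eta$, midway between the hadrons. Take $b^2$ to be a large multiple of $A$.

Non-adjacent sites of opposite parity are at least $\sqrt5\,\ell$ apart. By (4), there is a constant $C$ such that

- $k\ge e^A/C$ for every edge of $\Gamma$;
- $\chi\le Ce^{-3A}$ for every other pair among these $M$ points and the two hadrons.

Let the final state have one cut Pomeron from the target to each even site, and one from each odd site to the projectile. This fixes $t=1$ on even sites and $s=1$ on odd sites. One free bit $z_i$ remains at each site. Equation (8) gives

$$
\Psi_{X\cup V}=2^{-M}\prod_{\text{cut lines}}\sqrt{2k}\;\sum_{z\in\{0,1\}^M}(-1)^{\sum_iz_i}\,Q_V(z). \tag{23}
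$$

Summing over the bits of $V$ as in (20) shows that $Q_V(z)$ is the link average of $(-1)^{\mathcal N}$. Here $\mathcal N$ counts the paths, with interior points in $V$, that lead from a site or hadron with $s=1$ to one with $t=1$.

If $z$ occupies both ends of an edge, the direct links of that pair factor out, and $|Q_V|\le\exp(-e^A/C)$. Otherwise the mean of $\mathcal N$ is at most $\frac12(M+2)^2Ce^{-3A}$. Since $0\le1-Q_V\le2$, it follows that

$$
\langle(1-Q_V)^2\rangle_V\le2(M+2)^2Ce^{-3A}.
$$

For large $c$, the sum over $z$ in (23) thus differs from $I(\Gamma)$ by at most $0.1$ in root mean square. In units of its known prefactor, the exclusive weight is at most $0.01$ if $I=0$, and at least $0.81$ otherwise. An approximation within a factor of 2 decides between the two cases.

These estimates persist when all coordinates vary by up to $e^{-10A}$. In particular, the eikonals that then appear within a layer are negligible by (4). If $I\ne0$, this cell of final states has probability at least $e^{-O(M^2)}$. A region $\Lambda$ with $\nu=O(M)$ contains the configuration.

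Suppose that a classical generator reaches the error $2^{-L}$ in a time polynomial in $\nu$ and $L$. Take $L$ to be a sufficiently large multiple of $M^2$. We now use the argument familiar from boson sampling [21]. By Stockmeyer's theorem [22], the probability of an output event of a polynomial-time randomized algorithm can be estimated within a factor $1.1$ in $\mathrm{BPP^{NP}}$. Applied to the cell, this decides whether $I=0$, so $\mathrm{C_=P}\subseteq\mathrm{BPP^{NP}}$. Since $\mathrm{PH}\subseteq\mathrm{BP}\cdot\mathrm{C_=P}$ [23], the polynomial hierarchy would collapse to its third level.
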